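\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sinkhorn's Algorithm for Entropic Martingale Optimal Transport:\\ Convergence under Finite Entropy and the Optimal Exponential Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Sinkhorn's algorithm for Entropic Martingale Optimal Transport (EMOT) on $\R^d$, with a measurable and possibly unbounded cost. Under support and moment conditions that make the iteration well defined, we prove that it converges in relative entropy whenever the problem has a finite value. The marginals need be neither compactly supported nor irreducible. We then give a necessary and sufficient condition on the marginals for uniform convergence of the dual potentials. Under this condition, which allows an unbounded terminal marginal, the convergence is exponential and we identify the optimal rate. Irreducibility alone gives no rate: convergence can be arbitrarily slow for irreducible marginals on $[0,1]$ with zero cost.
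\end{abstract}

\section{Introduction}

Martingale optimal transport was introduced in \cite{BHP,GHT} to bound option prices without choosing a model. For probability measures $\mu,\nu$ on $\R^d$ with finite first moments, let $\M(\mu,\nu)$ be the set of couplings $\pi=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$ such that $\pi_x$ has barycenter $x$ for $\mu$-a.e.\ $x$. By Strassen's theorem \cite{Strassen}, this set is nonempty if and only if $\int\psi\,d\mu\le\int\psi\,d\nu$ for all convex Lipschitz $\psi$. The EMOT problem, used for computation and for model calibration \cite{DM,HL}, is
\begin{equation}\label{eq:primal}
\inf_{\pi\in\M(\mu,\nu)}\HH(\pi),\qquad \HH(\pi):=H(\pi|\mu\otimes\nu)+\int c\,d\pi .
\end{equation}
A triple of potentials $(f,g,h)$ induces a positive measure $\pi(f,g,h)$ by
\[
\frac{d\pi(f,g,h)}{d(\mu\otimes\nu)}=\exp\big(-c(x,y)-f(x)-g(y)-h(x)\cdot(y-x)\big).
\]
Let $Z(f,g,h)$ be its mass. The dual problem is to maximize
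\[
\G(f,g,h):=1-Z(f,g,h)-\int f\,d\mu-\int g\,d\nu
\]
over $f\in L^1(\mu)$, $g\in L^1(\nu)$ and Borel $h:\R^d\to\R^d$. Sinkhorn's algorithm maximizes in turn in $h$, $f$ and $g$. Starting from $g^0$, it sets
\begin{equation}\label{eq:alg}
\begin{aligned}
h^n(x)&=\argmin_{h\in\R^d}\int e^{-c(x,y)-g^n(y)-h\cdot(y-x)}\,\nu(dy),\\
f^n(x)&=\log\int e^{-c(x,y)-g^n(y)-h^n(x)\cdot(y-x)}\,\nu(dy),\\
g^{n+1}(y)&=\log\int e^{-c(x,y)-f^n(x)-h^n(x)\cdot(y-x)}\,\mu(dx).
\end{aligned}
\end{equation}
We write $\pi^n=\pi(f^n,g^n,h^n)$ and $\G^n=\G(f^n,g^n,h^n)$.

De March \cite{DM} studied this iteration for finitely supported marginals. Chen, Conforti, Ren and Wang \cite{CCRW} proved exponential convergence of $\G^n$, and of the potentials in $L^2$, for $d=1$. They assume compact supports, a $C^1$ cost, and the existence of a martingale coupling with bounded log-density. Eckstein and Lakhal \cite{EL} bounded the rate through angles between constraint spaces, assuming that the iterates stay bounded.

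The strongest results known to us hold in every dimension. Kazeykina, Ren and Wang \cite{KRW} prove exponential convergence in entropy for a Lipschitz cost and compactly supported marginals in strict convex order, when $\supp\nu$ is convex and contains $\supp\mu$ in its relative interior. Bifronte, Ley and Sylvestre \cite{BLS} treat a variant with a gradient step in $h$. They allow bounded measurable costs and a nonconvex $\supp\nu$, and obtain exponential convergence in $L^2$. Both papers need compact supports, irreducibility, and a positive distance between $\supp\mu$ and the boundary of the convex hull of $\supp\nu$.

We examine what these three hypotheses are needed for.
\begin{itemize}
\item None of them is needed for convergence. If \eqref{eq:primal} is finite, then $\pi^n$ converges to the minimizer in relative entropy and there is no duality gap (Theorem \ref{thm:A}).
\item The potentials converge uniformly, with a weight on $g$, exactly when the marginals are in strict convex order and $\supp\mu$ is a compact subset of the interior of that convex hull. The support of $\nu$ and the cost may be unbounded. The convergence is then exponential, and we find the optimal rate (Theorem \ref{thm:B}).
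\item Irreducibility is necessary for an exponential rate (Theorem \ref{thm:A}(3)). It is sufficient when the hull is a polytope with atoms at its vertices (Proposition \ref{prop:poly}). In general it implies no rate at all (Theorem \ref{thm:C}).
\end{itemize}

The earlier proofs rest on bounds for the potentials that are uniform in $n$. Such bounds fail in the generality of Theorem \ref{thm:A}. We show instead that the potentials grow at most like $\sqrt n$, while the marginal error is $o(1/\sqrt n)$. The product of the two controls the gap between the primal and dual values.

Several ingredients are borrowed. The entropy identities go back to Csisz\'ar \cite{Csiszar} and appear for compactly supported EMOT in \cite{KRW}. Their use for sublinear bounds on the marginal error is known from the unconstrained algorithm \cite{Leger,GN}. Our construction of a coupling with bounded log-density adapts the stability argument of Carlier, Malamut and Sylvestre \cite[Theorem 2.9]{CMS}. The spectral description of the rate has a classical counterpart in matrix scaling \cite{Knight,QGGU}. Existence of potentials was proved by Nutz and Wiesel \cite{NW} for $d=1$ and $c=0$ under a condition at the endpoints of the supports, and in \cite{CMS,KRW,BLS} in the compact setting above. A remark in \cite{NW} indicates that, on the line, the endpoint condition is needed only for integrability of the potentials.

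Section \ref{sec:main} states the results, Section \ref{sec:app} gives two applications, and Section \ref{sec:proofs} contains the proofs.

\subsection{Notations}
$H$ denotes relative entropy, $d_{TV}(\pi,\pi')=\sup_B|\pi(B)-\pi'(B)|$, and $E(t)=e^t-1-t\ge0$. The set $\Omega$ is the interior of the convex hull of $\supp\nu$. The space $\A$ of affine functions on $\R^d$ has the norm $|L|_\A=|L(0)|+|\nabla L|$. We write $\|\cdot\|_q$ for the norm of $L^q(\nu)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\nu)$, and $\|g\|_w=\|g/w\|_{L^\infty(\nu)}$ for a weight $w$. Constants $C$ may change from line to line and do not depend on $n$.

If $f,h$ are computed from $g$ by the first two lines of \eqref{eq:alg}, we set $\ell_x[g](y)=f(x)+h(x)\cdot(y-x)$, an element of $\A$. We write $Sg$ for the output of the third line, and $\ell^n_x=\ell_x[g^n]$. For $L\in\A$,
\begin{equation}\label{eq:gauge}
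\ell_x[g+L]=\ell_x[g]-L,\qquad S(g+L)=Sg+L .
\end{equation}
The densities of $\pi^n$ and of the minimizer $\pi^*$ with respect to $\mu\otimes\nu$ are $p^n$ and $p^*$.

\section{Main Results}\label{sec:main}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] $\mu(\Omega)=1$.
\item[(ii)] The cost $c$ is Borel, and there is a locally bounded Borel function $w\ge1+|\cdot|$ with
\[
|c(x,y)|\le w(x)+w(y),\qquad \int w\,d\mu<\infty,\qquad \int e^{tw}\,d\nu<\infty\quad\text{for all }t>0 .
\]
\item[(iii)] $\|g^0\|_w<\infty$.
\end{itemize}
\end{assumption}

If $\nu$ lives on a proper affine subspace, one works in that subspace. Condition (i) is then forced, because the minimum defining $h^0(x)$ is not attained for $x\notin\Omega$. Some exponential integrability is also unavoidable. For instance, if $d=1$, $c=g^0=0$ and $\nu$ is lognormal, no exponential tilt of $\nu$ has a barycenter above that of $\nu$. For compact supports, (ii) and (iii) hold for all bounded measurable $c$ and $g^0$.

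Let $\mathcal D$ be the set of $g\in L^1(\nu)$ such that $g\ge-Mw$ for some $M$.

\begin{proposition}\label{prop:wd}
The iteration \eqref{eq:alg} is well defined, and $g^n\in\mathcal D$ for all $n$. For $x\in\Omega$, the measure $\pi^n_x=p^n(x,\cdot)\nu$ is a probability with barycenter $x$. The second marginal of $\pi^n$ is $\nu^n=a_n\nu$, where $a_n=e^{g^{n+1}-g^n}$.
\end{proposition}

The proof is in the Appendix. We call the problem \emph{feasible} if some $\bar\pi\in\M(\mu,\nu)$ has $H(\bar\pi|\mu\otimes\nu)<\infty$. This holds exactly when \eqref{eq:primal} is finite.

\begin{theorem}\label{thm:A}
Suppose that the problem is feasible.
\begin{enumerate}
\item[(1)] It has a unique minimizer $\pi^*$, and
\[
H(\pi^*|\pi^n)=\HH(\pi^*)-\G^n\ \downarrow\ 0,\qquad H(\nu^n|\nu)=o(1/n).
\]
In particular $\pi^n\to\pi^*$ in total variation, and $\sup\G=\HH(\pi^*)$.
\item[(2)] Suppose that some martingale coupling of finite entropy is equivalent to $\mu\otimes\nu$. Then $\pi^*=\pi(f^*,g^*,h^*)$ for finite Borel potentials. Moreover, there are $L^n\in\A$ such that $g^n+L^n\to g^*$ in $\nu$-probability and $\ell^n_x-L^n\to\ell^*_x$ in $\mu$-probability, where $\ell_x^*(y)=f^*(x)+h^*(x)\cdot(y-x)$.
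\item[(3)] If $H(\pi^*|\pi^n)=O(n^{-q})$ for some $q>1$, then $\pi^*\sim\mu\otimes\nu$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) is the form of irreducibility used in \cite{NW}, and it is necessary for the conclusion.

We turn to exponential convergence. The marginals are in \emph{strict convex order} if $\int\psi\,d\mu\le\int\psi\,d\nu$ for all convex Lipschitz $\psi$, with equality only when $\psi$ is affine on $\Omega$. Let $P_x$ be the orthogonal projection onto $\A$ in $L^2(\pi^*_x)$, and set
\begin{equation}\label{eq:lambda}
\lambda:=\sup\Big\{\int \big(P_x\phi\big)(y)^2\,\pi^*(dx,dy):\ \|\phi\|_2\le1,\ \phi\perp\A\text{ in }L^2(\nu)\Big\}.
\end{equation}

\begin{theorem}\label{thm:B}
Suppose that $|c(x,y)|\le w(y)$ for $x\in\supp\mu$. The following are equivalent.
\begin{itemize}
\item[(a)] $\supp\mu$ is a compact subset of $\Omega$, and the marginals are in strict convex order.
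\item[(b)] Some $\bar\pi\in\M(\mu,\nu)$ has a bounded log-density with respect to $\mu\otimes\nu$.
\item[(c)] $\pi(f,g,h)\in\M(\mu,\nu)$ for some finite Borel potentials with $h$ bounded.
\item[(d)] For some $g^0$, the sequences $f^n,h^n$ converge in $L^\infty(\mu)$ and $g^n$ converges in $\|\cdot\|_w$.
\end{itemize}
If they hold, then $\lambda<1$. Let $\theta=\lambda$ if $\lambda>0$, and let $\theta\in(0,1)$ be arbitrary if $\lambda=0$. For every $g^0$ there is a maximizer $(f^*,g^*,h^*)$ of $\G$, inducing $\pi^*$, such that
\begin{gather}
\|f^n-f^*\|_{L^\infty(\mu)}+\|g^n-g^*\|_w+\|h^n-h^*\|_{L^\infty(\mu)}\le C\theta^n,\label{eq:rate1}\\
H(\pi^*|\pi^n)+H(\pi^n|\pi^*)\le C\theta^{2n}.\label{eq:rate2}
\end{gather}
The rate is optimal: if $\lambda>0$, there is $g^0$ such that $H(\pi^*|\pi^n)\ge\lambda^{2n}/C$ for all $n$.
\end{theorem}

\begin{remark}
The extra condition on $c$ is no restriction when $c$ or $\supp\mu$ is bounded, since $w$ may be multiplied by a constant. Condition (b) is the hypothesis of \cite{CCRW}. Theorem \ref{thm:B} therefore contains the conclusions of the main theorem of that paper, in every dimension and with an exponential rate in the uniform norm, and it shows that their hypothesis is necessary. The iterates need no normalization. A normalization by continuous linear functionals, as in \cite{CCRW}, preserves the rate.
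\end{remark}

When the supports touch, $h^n$ is unbounded, but the couplings may still converge quickly.

\begin{proposition}\label{prop:poly}
Suppose that the problem is feasible, that $c$ is bounded, and that $\overline\Omega$ is a bounded polytope whose vertices are atoms of $\nu$. Then $H(\pi^*|\pi^n)$ decays exponentially if and only if some martingale coupling of finite entropy is equivalent to $\mu\otimes\nu$.
\end{proposition}

One might hope that this equivalence holds for all compactly supported marginals. It does not, and no rate can be added to Theorem \ref{thm:A}.

\begin{theorem}\label{thm:C}
Let $r_n\to0$, and take $d=1$ and $c=g^0=0$. There are $\mu,\nu$ on $[0,1]$ that satisfy Assumption \ref{ass} and admit a martingale coupling of finite entropy equivalent to $\mu\otimes\nu$, such that $d_{TV}(\pi^n,\pi^*)\ge r_n$ for all large $n$.
\end{theorem}

\begin{remark}
We do not characterize all irreducible pairs for which the entropy decays exponentially. When $\supp\mu$ is unbounded, or touches $\partial\Omega$ outside the setting of Proposition \ref{prop:poly}, we prove convergence but no rate for $H(\pi^*|\pi^n)$. The constant $C$ in Theorem \ref{thm:B} is not explicit.
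\end{remark}

\section{Applications}\label{sec:app}

\subsection{Calibration with a volatility variable}
In \cite{CCRW} the reference measure is $e^{-\tilde c(x,y,z)}\mu\otimes\nu\otimes\rho$, where $z$ is an unconstrained volatility variable. Put $e^{-c(x,y)}=\int e^{-\tilde c(x,y,z)}\rho(dz)$. The updates depend on $\tilde c$ only through $c$. The iterates and the minimizer have the same conditional law of $z$ as the reference measure. Our results thus apply whenever $|\tilde c(x,y,z)|\le w(x)+w(y)$.

Suppose that $\mu$ has finitely many atoms, all in $\Omega$. Every coupling then has finite entropy, so convex order alone gives convergence. If the order is strict, the rate is \eqref{eq:rate1}--\eqref{eq:rate2}. If it is not, no martingale coupling is equivalent to $\mu\otimes\nu$ (Lemma \ref{lem:nec}), and $H(\pi^*|\pi^n)$ is not $O(n^{-q})$ for any $q>1$. For $d=1$, the second case occurs exactly when a calendar spread with strike in $\Omega$ has price zero.

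\subsection{A Gaussian terminal marginal}
Let $\nu=N(0,I)$, and let $c$ be measurable with $|c(x,y)|\le C(1+|x|^q+|y|^q)$ for some $q\in[1,2)$. Take for $w$ a multiple of $1+|\cdot|^q$. If $\mu=N(0,s^2I)$ with $s<1$, the Gaussian martingale coupling shows that parts (1) and (2) of Theorem \ref{thm:A} apply. If $\mu$ is compactly supported and in strict convex order with $\nu$, Theorem \ref{thm:B} applies.

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Bounds for the dual functions}

Set $\delta(x)=\min_{|e|=1}\int(e\cdot(y-x))^+\nu(dy)$. This function is continuous, and it is positive on $\Omega$.

\begin{lemma}\label{lem:slope}
Let $g\in\mathcal D$, and let $f,h$ be computed from $g$. For $x\in\Omega$,
\begin{equation}\label{eq:slope}
\delta(x)|h(x)|\le1+\|g\|_1+\|w\|_1+w(x)+f(x)^+ .
\end{equation}
If $K\subset\Omega$ is compact, $g\ge-Mw$ and $\|g\|_1\le M$, then $\sup_{x\in K}|\ell_x[g]|_\A\le C(K,M)$.
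\end{lemma}

\begin{proof}
Since $t^+\le e^t$, we have
\[
(-h(x)\cdot(y-x))^+\le e^{-c(x,y)-g(y)-\ell_x[g](y)}+|c(x,y)|+|g(y)|+f(x)^+ .
\]
The exponential has $\nu$-integral $1$, and \eqref{eq:slope} follows by integration. For the second claim, taking $h=0$ in the minimum gives $f(x)\le w(x)+\log\int e^{(M+1)w}d\nu$. Then \eqref{eq:slope} bounds $h$ on $K$. Finally, Jensen's inequality gives $f(x)\ge-\int(c+g+h(x)\cdot(y-x))\,d\nu\ge-C$.
\end{proof}

Until the end of Section \ref{sec:conv} the problem is feasible, and $\bar\pi$ is a martingale coupling of finite entropy. Write
\[
I_n=H(\nu|\nu^n),\qquad J_n=H(\nu^n|\nu),\qquad \Delta_n=\int(f^n-f^{n+1})\,d\mu .
\]

\begin{lemma}\label{lem:id}
We have $f^n\in L^1(\mu)$. For every $\pi\in\M(\mu,\nu)$ of finite entropy,
\begin{equation}\label{eq:pyth}
H(\pi|\pi^n)=\HH(\pi)-\G^n .
\end{equation}
Moreover,
\begin{equation}\label{eq:incr}
\G^{n+1}-\G^n=I_n+\Delta_n,\qquad J_{n+1}\le\Delta_n,\qquad J_n=\Delta_n+H(\pi^n|\pi^{n+1}).
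\end{equation}
Consequently $\sum_n(I_n+J_{n+1})\le H(\bar\pi|\pi^0)<\infty$ and $nJ_n\to0$.
\end{lemma}

\begin{proof}
Since $\pi_x$ has barycenter $x$, for $\mu$-a.e.\ $x$ we have
\begin{equation}\label{eq:fiber}
0\le H(\pi_x|\pi^n_x)=H(\pi_x|\nu)+\int(c+g^n)\,d\pi_x+f^n(x).
\end{equation}
This bounds $f^n$ from below by an integrable function. Also $f^n\le w+C_n$, as in Lemma \ref{lem:slope}. Hence $f^n\in L^1(\mu)$, and integrating \eqref{eq:fiber} gives \eqref{eq:pyth}.

The first identity in \eqref{eq:incr} holds because $I_n=\int(g^n-g^{n+1})\,d\nu$. The probability $\hat\pi^n=\pi(f^n,g^{n+1},h^n)$ has second marginal $\nu$, and $\log(d\pi^{n+1}/d\hat\pi^n)=\ell^n_x(y)-\ell^{n+1}_x(y)$. The negative part of a log-likelihood ratio is integrable, so we may integrate first in $y$. This gives $H(\pi^{n+1}|\hat\pi^n)=\Delta_n$, and $J_{n+1}\le\Delta_n$ follows by data processing. In the same way, $\log(d\pi^n/d\pi^{n+1})=\log a_n+\ell^{n+1}_x-\ell^n_x$ gives the last identity.

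Summing \eqref{eq:incr} and using \eqref{eq:pyth} bounds the series. The sequence $(J_n)_{n\ge1}$ is nonincreasing and summable, so $nJ_n\to0$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $s_n=1+\sum_{k<n}\sqrt{I_k}$. Then $s_n\le C\sqrt{n+1}$, and for every compact $K\subset\Omega$,
\[
\|g^n\|_1+\|(g^n)^+\|_2+\int|f^n|\,d\mu+\int_K|h^n|\,d\mu\le C_Ks_n,\qquad g^n\ge-Cs_nw .
\]
\end{lemma}

\begin{proof}
The bound on $s_n$ follows from Lemma \ref{lem:id} and the Cauchy--Schwarz inequality. The Hellinger bound $\|\sqrt{a_k}-1\|_2^2\le\min(I_k,J_k)$ and the inequalities $\log^+a\le2|\sqrt a-1|$ and $(1-a)^+\le2|\sqrt a-1|$ give
\begin{equation}\label{eq:hell}
\|\log^+a_k\|_2\le2\sqrt{I_k},\qquad \|(1-a_k)^+\|_2\le2\sqrt{J_k},\qquad \|\log a_k\|_1\le4\sqrt{I_k}+I_k .
\end{equation}
For the last bound we used $|\log a|=2\log^+a-\log a$. Since $g^n=g^0+\sum_{k<n}\log a_k$ and $(I_k)$ is bounded, the two norms of $g^n$ are at most $Cs_n$.

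Solving \eqref{eq:fiber} for $f^n$ with $\pi=\bar\pi$, and using $H(\bar\pi|\pi^n)\le H(\bar\pi|\pi^0)$, we get
\begin{equation}\label{eq:fL1}
\int|f^n|\,d\mu\le H(\bar\pi|\pi^0)+H(\bar\pi|\mu\otimes\nu)+\int|c|\,d\bar\pi+\|g^n\|_1 .
\end{equation}
Then \eqref{eq:slope} gives the bound on $h^n$. Finally, fix a compact $K\subset\Omega$ with $\mu(K)>0$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
g^{n+1}(y)\ge\log\mu(K)-\frac1{\mu(K)}\int_K\big(c(x,y)+\ell^n_x(y)\big)\,\mu(dx),
\end{equation}
and the right side is at least $-Cs_nw(y)$.
\end{proof}

\subsection{Convergence under finite entropy}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{1. The primal value of the iterates.} Take $n\ge1$ large enough that $J_n\le1$. We first prove a weighted Pinsker inequality in the spirit of \cite{BV}. Young's inequality reads $s(a-1)\le a\log a-a+1+E(s)$. Apply it with $s=tw\sgn(a_n-1)$ and $0<t\le1$, for which $E(s)\le t^2e^w$. This gives $t\int w|a_n-1|\,d\nu\le J_n+t^2\int e^wd\nu$. Choosing $t=\sqrt{J_n}$, we obtain
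\begin{equation}\label{eq:pinsker}
\int w\,|a_n-1|\,d\nu\le C\sqrt{J_n}.
\end{equation}
In particular $c$ and $(g^n)^-$ are $\pi^n$-integrable. We have
\[
H(\pi^n_x|\nu)+\int c\,d\pi^n_x=-f^n(x)-\int g^n\,d\pi^n_x .
\]
The entropy is nonnegative, so $g^n\in L^1(\nu^n)$, and integration in $x$ gives
\[
\HH(\pi^n)-\G^n=\int g^n(1-a_n)\,d\nu\le\int(g^n)^+(1-a_n)^+d\nu+\int(g^n)^-(a_n-1)^+d\nu .
\]
We bound the first term by the Cauchy--Schwarz inequality and \eqref{eq:hell}, and the second by \eqref{eq:pinsker}. With Lemmas \ref{lem:id} and \ref{lem:growth}, this yields
\begin{equation}\label{eq:key}
\HH(\pi^n)\le\G^n+C\sqrt{(n+1)J_n}=\G^n+o(1).
\end{equation}

\emph{2. Proof of (1).} By \eqref{eq:pyth}, $\G^n\le\inf_{\M(\mu,\nu)}\HH$. By \eqref{eq:pinsker}, $\int|c|\,d\pi^n$ is bounded for large $n$. Hence so is $H(\pi^n|\mu\otimes\nu)$, and a subsequence of $(p^n)$ converges weakly in $L^1(\mu\otimes\nu)$ to some $p^*$. Let $\pi^*$ be the measure with this density.

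By \eqref{eq:pinsker} again, $w(x)+w(y)$ is uniformly integrable with respect to the $\pi^n$. Therefore $\int\varphi\,d\pi^n\to\int\varphi\,d\pi^*$ along the subsequence, for every Borel $\varphi$ with $|\varphi|\le C(w(x)+w(y))$. Taking for $\varphi$ the functions $1_B(x)$, $1_B(y)$, $1_B(x)(y-x)$ and $c$, we see that $\pi^*\in\M(\mu,\nu)$ and that the costs converge. Lower semicontinuity of the entropy and \eqref{eq:key} now give
\[
\HH(\pi^*)\le\lim_n\G^n\le\inf_{\M(\mu,\nu)}\HH .
\]
Thus $\pi^*$ is a minimizer. By \eqref{eq:pyth}, $H(\pi|\pi^n)\downarrow0$ for every minimizer $\pi$. This proves uniqueness and, by Pinsker's inequality, convergence of the whole sequence in total variation.

For any admissible triple, integrate $up^*\le p^*\log p^*-p^*+e^u$, with $u=-c-f-g-h\cdot(y-x)$, first in $y$ and then in $x$. This gives $\G(f,g,h)\le\HH(\pi^*)$, so $\sup\G=\HH(\pi^*)$.

\emph{3. Proof of (2).} Choose $\bar\pi\sim\mu\otimes\nu$. By lower semicontinuity, $H(\bar\pi|\pi^*)\le\lim_nH(\bar\pi|\pi^n)<\infty$, so $p^*>0$ a.e. Hence
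\[
u^n(x,y):=g^n(y)+\ell^n_x(y)\ \longrightarrow\ u:=-c-\log p^*\qquad\text{in $\mu\otimes\nu$-probability}.
\]
Choose $L^n\in\A$ so that each of the $d+1$ coefficients $\xi(x)$ of $\ell^n_x-L^n$ satisfies $\int\arctan\xi\,d\mu=0$.

Any subsequence has a further subsequence along which $u^n\to u$ a.e. By Fubini's theorem there is $x_0$ such that, for $\mu$-a.e.\ $x$, the affine functions $\ell^n_x-\ell^n_{x_0}=u^n(x,\cdot)-u^n(x_0,\cdot)$ converge $\nu$-a.e. They then converge in $\A$, because $\nu$ is not carried by a hyperplane. Since $\arctan$ is bounded, continuous and strictly increasing, the normalization forces $\ell^n_{x_0}-L^n$ to converge too.

Thus $\ell^n_x-L^n\to\ell^*_x$ and $g^n+L^n\to g^*$ a.e.\ along the subsequence. The limits satisfy $g^*+\ell^*=u$ and the same normalization. The equation determines them up to an element of $\A$, and the normalization fixes that element. So the whole sequence converges in probability.

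\emph{4. Proof of (3).} By (1) and \eqref{eq:incr}, $\sum_{k\ge n}I_k\le H(\pi^*|\pi^n)\le Cn^{-q}$. Hence $\sum_{2^j\le k<2^{j+1}}\sqrt{I_k}\le C2^{j(1-q)/2}$, and $(s_n)$ is bounded. By Lemma \ref{lem:growth}, $\log p^n$ is bounded in $L^1(\mu|_K\otimes\nu)$ for each compact $K\subset\Omega$. By Fatou's lemma $\log p^*$ belongs to these spaces, so $p^*>0$ a.e.
\end{proof}

\subsection{Exponential convergence}

In this subsection $|c(x,y)|\le w(y)$ for $x\in\supp\mu$. We first compare the conditions of Theorem \ref{thm:B}.

\begin{lemma}\label{lem:nec}
If some $\pi\in\M(\mu,\nu)$ is equivalent to $\mu\otimes\nu$, the marginals are in strict convex order. Moreover, (b) implies (a), (c) implies (a), and (d) implies (c).
\end{lemma}

\begin{proof}
Let $\psi$ be convex and Lipschitz with $\int\psi\,d\mu=\int\psi\,d\nu$. Then $\int\psi\,d\pi_x=\psi(x)$ for some $x$ such that $\pi_x\sim\nu$ has barycenter $x$. So $\psi$ coincides on $\supp\nu$ with a supporting affine function at $x$. By convexity the two coincide on $\Omega$.

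Suppose now that the density $p$ of some $\pi\in\M(\mu,\nu)$ satisfies
\begin{equation}\label{eq:sandwich}
0<\underline p(y)\le p(x,y)\le e^{Cw(y)} .
\end{equation}
We may assume $\kappa:=\int\underline p\,d\nu<1$. The barycenter $b$ of $\underline p\,\nu/\kappa$ lies in $\Omega$. By the lower bound, $\mu$-a.e.\ $x$ lies in $\kappa b+(1-\kappa)\overline\Omega$, a closed subset of $\Omega$. By the upper bound, $|x|\le\int|y|e^{Cw}d\nu$. Hence (a) holds.

Condition (b) gives \eqref{eq:sandwich} directly. Under (c), the second marginal constraint and the argument of \eqref{eq:jensen}, on a set of positive measure where $x$ and $f$ are bounded, give $g\ge-Cw$. The density $p(x,\cdot)$ is the normalization of $e^{-c-g-h(x)\cdot y}$, which lies between $e^{-g-Cw}$ and $e^{Cw}$. This again gives \eqref{eq:sandwich}.

Under (d), dominated convergence shows that $\pi^n_x$ converges in total variation to a probability with barycenter $x$. Also $a_n\to1$ in $L^1(\nu)$. So the limiting triple satisfies (c).
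\end{proof}

\begin{lemma}\label{lem:ab}
Condition (a) implies (b).
\end{lemma}

\begin{proof}
Let $m$ be the common barycenter of $\mu$ and $\nu$. Choose a compact convex set $K\subset\Omega$ whose interior contains $\supp\mu$, and hence $m$. We claim that, for some $\epsilon>0$,
\begin{equation}\label{eq:gap}
\int\psi\,d(\nu-\mu)\ge\epsilon\Lip(\psi|_K)\qquad\text{for all convex Lipschitz $\psi\ge0$ with $\psi(m)=0$.}
\end{equation}
Replace $\psi$ by the supremum of its supporting affine functions at interior points of $K$. This leaves $\psi|_K$ unchanged, keeps $\psi\ge0$, does not increase the left side, and makes $\Lip(\psi)=\Lip(\psi|_K)$. If the claim fails, there are such functions $\psi_k$ with Lipschitz constant $1$ and $\int\psi_k\,d(\nu-\mu)\to0$. A subsequence converges locally uniformly to some $\psi$ with $\int\psi\,d(\nu-\mu)=0$. This limit is affine on $\Omega$, nonnegative and zero at $m$, so it vanishes on $\Omega$. By convexity $\Lip(\psi_k|_K)\to0$, a contradiction.

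Fix a small $\kappa>0$ and a fine cubic grid. For $x\in\supp\mu$, put $x'=m+(x-m)/(1-\kappa)$. Multilinear interpolation gives a probability $\rho_x$ with barycenter $x'$ on the vertices of the cube containing $x'$. If $\kappa$ and the mesh are small, these vertices lie in $K$ and within distance $\epsilon$ of $x$.

The measure $\mu'=\int\rho_x\,\mu(dx)$ is finitely supported and has barycenter $m$. By \eqref{eq:gap}, $\int\psi\,d\mu'\le\int\psi\,d\nu$ for all convex Lipschitz $\psi$. Strassen's theorem gives $\pi'\in\M(\mu',\nu)$, and $\pi'_v\le\nu/\mu'(\{v\})$ for each atom $v$ of $\mu'$. The kernel
\[
\bar\pi_x=\kappa\nu+(1-\kappa)\sum_v\rho_x(\{v\})\,\pi'_v
\]
defines an element of $\M(\mu,\nu)$ with density between $\kappa$ and $\max_v1/\mu'(\{v\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:nec} and \ref{lem:ab}, it remains to assume (a) and (b) and to prove the statements on the rate, which imply (d). Suprema in $x$ are over the compact set $\supp\mu$.

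\emph{1. Uniform bounds modulo affine functions.} By induction and Lemma \ref{lem:slope}, $\|g^n\|_w$ and $\sup_x|\ell^n_x|_\A$ are finite for each $n$. Put
\[
\bar\ell^n=\int\ell^n_x\,\mu(dx),\qquad \tilde g^n=g^n+\bar\ell^n,\qquad \tilde\ell^n_x=\ell^n_x-\bar\ell^n .
\]
With $\bar\pi$ as in (b), we have $\int|\log(d\pi^n/d\bar\pi)|\,d\bar\pi\le2+H(\bar\pi|\pi^0)$. So $u^n=g^n+\ell^n$ is bounded in $L^1(\mu\otimes\nu)$, and $\tilde g^n=\int u^n(x,\cdot)\,\mu(dx)$ is bounded in $L^1(\nu)$.

The function $G=g^{n+1}+\bar\ell^n=\tilde g^n+\log a_n$ satisfies $\|G\|_1\le C$ by \eqref{eq:hell}. It also satisfies $G\ge-w$, by \eqref{eq:jensen} with $K=\supp\mu$. Lemma \ref{lem:slope} and \eqref{eq:gauge} give $\sup_x|\ell^{n+1}_x-\bar\ell^n|_\A\le C$. Hence $\bar\ell^{n+1}-\bar\ell^n$ and $\tilde\ell^{n+1}_x$ are bounded, uniformly in $n$ and $x$. The last line of \eqref{eq:alg} then bounds $\|g^{n+2}+\bar\ell^{n+1}\|_w$. Altogether,
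\begin{equation}\label{eq:unif}
\|\tilde g^n\|_w+\sup_x|\tilde\ell^n_x|_\A\le C .
\end{equation}

\emph{2. The limit.} By Theorem \ref{thm:A} and \eqref{eq:unif}, $u^n\to u=-c-\log p^*$ in $L^2(\mu\otimes\nu)$. Integrating in $x$, we see that $\tilde g^n$ converges in $L^2(\nu)$ to some $g^*$ with $\|g^*\|_w<\infty$. Hence $\tilde\ell^n$ converges in $L^2(\mu;\A)$ to a bounded $\ell^*$, and $p^*=e^{-c-g^*-\ell^*}$. In particular,
\begin{equation}\label{eq:pstar}
e^{-Cw(y)}\le p^*(x,y)\le e^{Cw(y)} .
\end{equation}
The constraints satisfied by $\pi^*$ say that $\ell^*_x=\ell_x[g^*]$ and $Sg^*=g^*$. By \eqref{eq:pyth} with initial datum $g^*$, the corresponding triple maximizes $\G$.

\emph{3. The linearized operator.} Since $\nu$ is not carried by a hyperplane, for each $M$ there is $C_M$ such that
\begin{equation}\label{eq:gram}
|L|_\A^2\le C_M\int L^2e^{-Mw}\,d\nu,\qquad L\in\A .
\end{equation}
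Together with \eqref{eq:pstar}, this gives $\sup_x|P_x\phi|_\A\le C\|\phi\|_2$. Define
\[
T\phi(y)=\int(P_x\phi)(y)\,p^*(x,y)\,\mu(dx).
\]
As $\int p^*(x,y)\mu(dx)=1$, we have $\|T\phi\|_w\le C\|\phi\|_2$, and $T$ fixes $\A$. Also $\langle T\phi,\psi\rangle=\int P_x\phi\,P_x\psi\,d\pi^*$, so $T$ is self-adjoint with $0\le T\le\mathrm{Id}$. By \eqref{eq:lambda}, $\lambda$ is its norm on $\A^\perp$.

If $\phi_k\to0$ weakly in $L^2(\nu)$, then $P_x\phi_k\to0$ boundedly for each $x$. So $T\phi_k\to0$ in $L^2(\nu)$ by dominated convergence, and $T$ is compact. If $T\phi=\phi$, then $\phi=P_x\phi$ holds $\pi^*$-a.e., so $\phi\in\A$. Therefore $\lambda<1$, and $\lambda$ is an eigenvalue if it is positive.

\emph{4. Expansion of one step.} Let $\|\phi\|_w\le M$ and $\eta_x=\ell_x[g^*+\phi]-\ell^*_x$. We show that, with constants depending on $M$,
\begin{gather}
\sup_x|\eta_x|_\A+\|S(g^*+\phi)-g^*\|_w\le C\|\phi\|_2,\label{eq:lip}\\
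\|S(g^*+\phi)-g^*-T\phi\|_2\le C\|\phi\|_w^2 .\label{eq:quad}
\end{gather}
By Lemma \ref{lem:slope}, $v=\phi+\eta_x$ satisfies $|v|\le Cw$. Both $\pi^*_x$ and $e^{-v}\pi^*_x$ are probabilities with barycenter $x$, so
\begin{equation}\label{eq:foc}
\int(e^{-v}-1)L\,d\pi^*_x=0,\qquad L\in\A .
\end{equation}
Write $1-e^{-v}=v\omega$, where $e^{-Cw}\le\omega\le e^{Cw}$, and take $L=\eta_x$. Then $\int\eta_x^2\omega\,d\pi^*_x=-\int\phi\,\eta_x\omega\,d\pi^*_x$. By \eqref{eq:pstar} and \eqref{eq:gram}, $|\eta_x|_\A\le C\|\phi\|_2$. The rest of \eqref{eq:lip} follows from
\begin{equation}\label{eq:S}
S(g^*+\phi)(y)-g^*(y)=\log\int e^{-\eta_x(y)}p^*(x,y)\,\mu(dx).
\end{equation}

We now know that $|v|\le C\|\phi\|_w\,w$. By \eqref{eq:foc}, $\int vL\,d\pi^*_x=\int E(-v)L\,d\pi^*_x$, which is at most $C\|\phi\|_w^2|L|_\A$ in absolute value. Thus $|P_x\phi+\eta_x|_\A=|P_xv|_\A\le C\|\phi\|_w^2$. By Hoeffding's lemma, the right side of \eqref{eq:S} differs from $-\int\eta_x(y)p^*(x,y)\mu(dx)$ by at most $\frac12\sup_x\eta_x(y)^2$. So the function in \eqref{eq:quad} is bounded pointwise by $C\|\phi\|_w^2w^2$, which proves \eqref{eq:quad}.

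\emph{5. The rate.} Let $\phi_n$ be the orthogonal projection of $g^n-g^*$ onto $\A^\perp$. This projection commutes with $T$ and is bounded for $\|\cdot\|_w$. By Steps 1 and 2, $\sup_n\|\phi_n\|_w<\infty$ and $\|\phi_n\|_2\to0$. By \eqref{eq:gauge} and Step 4,
\begin{equation}\label{eq:rec}
\|\phi_{n+1}\|_w\le C\|\phi_n\|_2,\qquad \phi_{n+1}=T\phi_n+R_n,\qquad \|R_n\|_2\le C\|\phi_n\|_w^2 .
\end{equation}
Fix $\tau\in(\lambda,1)$, choose $\epsilon>0$ with $\lambda+C\epsilon\le\tau$, and set $N_n=\|\phi_n\|_2+\epsilon\|\phi_n\|_w$. Then $N_n\to0$. Whenever $N_n\le\tau\epsilon^2/C$,
\[
N_{n+1}\le(\lambda+C\epsilon)\|\phi_n\|_2+C\|\phi_n\|_w^2\le\tau N_n .
\]
Hence $N_n\le C\tau^n$, which settles the case $\lambda=0$. If $\lambda>0$, take $\tau^2<\lambda<\tau$. Then
\[
\|\phi_n\|_2\le\lambda^n\Big(\|\phi_0\|_2+\sum_{k<n}\lambda^{-k-1}\|R_k\|_2\Big)\le C\lambda^n .
\]
In both cases $\|\phi_n\|_w\le C\theta^n$.

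By \eqref{eq:gauge}, $g^{n+1}-g^n=S(g^*+\phi_n)-g^*-\phi_n$, so $\|g^{n+1}-g^n\|_w\le C\theta^n$. Thus $g^n$ converges at this rate to an element of $g^*+\A$, which we rename $g^*$. Then \eqref{eq:lip} gives \eqref{eq:rate1}. The function $v_n=\log(p^*/p^n)$ satisfies $|v_n|\le C\theta^nw$. Both entropies in \eqref{eq:rate2} are at most $\int v_n^2e^{|v_n|}d\pi^*$, and \eqref{eq:rate2} follows.

\emph{6. Optimality.} Let $\lambda>0$, and choose $\varphi\perp\A$ with $T\varphi=\lambda\varphi$ and $\|\varphi\|_2=1$. By Step 3, $\|\varphi\|_w<\infty$. Take $g^0=g^*+t\varphi$ with $t>0$ small. The argument of Step 5 applies from $n=0$ with $M=1$ in Step 4. It gives $\|\phi_n\|_w\le Ct\tau^n$ with $C$ independent of $t$. By \eqref{eq:rec},
\[
\lambda^{-n}\langle\phi_n,\varphi\rangle=t+\sum_{k<n}\lambda^{-k-1}\langle R_k,\varphi\rangle\ge t-Ct^2\ge t/2 .
\]
Since $\varphi\perp\A$, we have $\langle\phi_n,\varphi\rangle=\int v_n\varphi\,d(\mu\otimes\nu)$. Now use $E(s)\ge\frac12s^2e^{-|s|}$, \eqref{eq:pstar} and the Cauchy--Schwarz inequality:
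\[
H(\pi^*|\pi^n)=\int E(-v_n)\,d\pi^*\ge\frac12\int v_n^2e^{-Cw}\,d(\mu\otimes\nu)\ge\frac{\langle\phi_n,\varphi\rangle^2}{2\int\varphi^2e^{Cw}d\nu}.
\]
This is the claimed lower bound.
\end{proof}

\subsection{Supports that touch}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Necessity is Theorem \ref{thm:A}(3). For sufficiency, take $L^n$ from Theorem \ref{thm:A}(2). Since $a_n\to1$ in $L^1(\nu)$, the functions $G^n=g^{n+1}+L^n$ converge to $g^*$ in probability, and $L^{n+1}-L^n\to0$ in $\A$. In particular, $G^n$ is bounded at the vertices, uniformly in $n$.

The function $G^n$ differs by at most $\|c\|_\infty$ from the convex function $y\mapsto\log\int e^{L^n(y)-\ell^n_x(y)}\mu(dx)$. Hence $G^n\le C$ on $\overline\Omega$. Also $|\ell^n_x-L^n|_\A\le C$ on a set of $\mu$-measure at least $1/2$, so $G^n\ge-C$. It follows that $|\log a_n|\le C$ for $n\ge1$.

Fix a compact $K\subset\Omega$ with $\mu(K)>0$. Lemma \ref{lem:slope}, applied to $G^{n-1}$, gives $\kappa\in(0,1)$ with $\pi^n_x\ge\kappa\nu^n$ for all $x\in K$ and $n\ge1$. We have $\log(p^{n+1}/p^n)=L_x-\log a_n$ with $L_x\in\A$. As $\nu^n$ and $\nu$ have the same barycenter, for $x\in K$,
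\[
H(\pi^n_x|\pi^{n+1}_x)=\int E(L_x-\log a_n)\,d\pi^n_x\ge\kappa\int E(L_x-\log a_n)\,d\nu^n=\kappa\Big(J_n+\int E(L_x)\,d\nu\Big)\ge\kappa J_n .
\]
By \eqref{eq:incr}, $J_{n+1}\le(1-\kappa\mu(K))J_n$. The bound on $\log a_n$ gives $I_n\le CJ_n$. Therefore $H(\pi^*|\pi^n)=\sum_{k\ge n}(I_k+\Delta_k)\le C\sum_{k\ge n}J_k$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We build pairs of atoms of $\nu$ that every martingale coupling must distinguish, but that are too close for the early iterates to do so.

\emph{1. The marginals.} Let $z_k=2^{-k}$ and $m_k=\gamma16^{-k}$. Set $\varepsilon_0=1/16$; the numbers $\varepsilon_k\in(0,z_k/16]$, $k\ge1$, will be chosen below. Consider the intervals
\[
U_k=[z_{k+1}+\varepsilon_{k+1},\,z_k-\varepsilon_k]\quad(k\ge0),\qquad V_k=[z_k-2\varepsilon_k,\,z_k+2\varepsilon_k]\quad(k\ge1).
\]
Give $U_k$ the weight $m_k$ and $V_k$ the weight $m_{k+1}$, and choose $\gamma$ so that the total is $1$. The measure $\mu$ puts the weight of each interval at its midpoint. The measure $\nu$ splits it equally between the two endpoints. Then $\Omega=(0,15/16)$, and Assumption \ref{ass} holds with $w=1+|\cdot|$. Every coupling satisfies $H(\pi|\mu\otimes\nu)\le\Sigma$, where the Shannon entropy $\Sigma<\infty$ of $\mu$ does not depend on $(\varepsilon_k)$.

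In the list $U_0,V_1,U_1,V_2,\dots$, consecutive intervals have overlapping interiors. A convex function that is affine on each of the first $N$ intervals is therefore affine on their union. So the normalized marginals formed from these $N$ intervals satisfy (a). By Lemma \ref{lem:ab}, they have a martingale coupling that charges all pairs of their atoms. Complete it by the two-point couplings of the remaining intervals, and average over $N\ge1$ with weights $2^{-N}$. The result is an element of $\M(\mu,\nu)$ equivalent to $\mu\otimes\nu$.

\emph{2. The minimizer.} Fix $k\ge1$. Put $m=m_{k+1}$, $y^\pm=z_k\pm\varepsilon_k$ and $A=(z_k,1]$, and let $x_k$ be the midpoint of $U_k$. Only $V_k$ contains $z_k$, so
\[
\int\big(|y-z_k|-\sgn(x-z_k)(y-z_k)\big)\,d\pi^*=\int|y-z_k|\,d\nu-\int|x-z_k|\,d\mu=2\varepsilon_km .
\]
The integrand is nonnegative. It equals $2\varepsilon_k$ on $A\times\{y^-\}$ and on $[0,z_k)\times\{y^+\}$, so each of these sets has $\pi^*$-mass at most $m$. Moreover,
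\[
\nu(\{y^+\})=128m,\quad \nu(\{y^-\})=8m,\quad \mu(\{z_k\})=m,\quad \mu([0,z_k]\setminus\{x_k\})\le3m .
\]
Omitting braces around points, we deduce
\begin{equation}\label{eq:four}
\pi^*(A,y^+)\ge126m,\quad \pi^*(x_k,y^-)\ge4m,\quad \pi^*(A,y^-)\le m,\quad \pi^*(x_k,y^+)\le m .
\end{equation}

\emph{3. The iterates.} Here $f^0\le0$, so $\G^0\ge0$ and $H(\bar\pi|\pi^0)\le\Sigma$. By \eqref{eq:hell}, \eqref{eq:fL1} and \eqref{eq:slope}, every atom $x$ of $\mu$ satisfies
\[
|h^n(x)|\le\frac{C\sqrt{n+1}}{\mu(\{x\})\,\delta(x)},
\]
where $C$ depends only on $\Sigma$. Since $U_j$ has length at least $2^{-j-2}$, the value of $\delta$ at the midpoint of any given interval has a positive lower bound independent of $(\varepsilon_j)$. The set $A\cup\{x_k\}$ contains finitely many atoms. So $|h^n|\le B_k\sqrt{n+1}$ at these atoms, with $B_k$ independent of $(\varepsilon_j)$.

For an atom $x\in A$, the form of $p^n$ gives
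\[
\frac{\pi^n(x,y^+)\,\pi^n(x_k,y^-)}{\pi^n(x,y^-)\,\pi^n(x_k,y^+)}=e^{-2\varepsilon_k(h^n(x)-h^n(x_k))}.
\]
If $4\varepsilon_kB_k\sqrt{n+1}\le\log2$, summing over $x\in A$ yields
\[
\pi^n(A,y^+)\,\pi^n(x_k,y^-)\le2\,\pi^n(A,y^-)\,\pi^n(x_k,y^+).
\]
If we also had $d_{TV}(\pi^n,\pi^*)\le m$, then \eqref{eq:four} would give $375m^2\le8m^2$. Hence $d_{TV}(\pi^n,\pi^*)>m_{k+1}$ for such $n$.

Finally, choose $N_0<N_1<\cdots$ such that $r_n\le m_{k+2}$ for $n\ge N_k$. Then choose $\varepsilon_k$ so small that $4\varepsilon_kB_k\sqrt{N_k+1}\le\log2$. For $N_{k-1}\le n<N_k$ we obtain $d_{TV}(\pi^n,\pi^*)>m_{k+1}\ge r_n$.
\end{proof}

\section*{Appendix}
\subsection*{The steps of the algorithm are well defined}

\begin{proof}[Proof of Proposition \ref{prop:wd}]
Let $g\in\mathcal D$ and $x\in\Omega$, and put $\sigma=e^{-c(x,\cdot)-g}\nu$, a measure equivalent to $\nu$. By Assumption \ref{ass}(ii), $\Lambda_x(h)=\int e^{-h\cdot(y-x)}\sigma(dy)$ is finite and smooth in $h$. It is strictly convex, because $\nu$ is not carried by a hyperplane. It is coercive, because
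\[
\Lambda_x(h)\ge|h|\min_{|e|=1}\int(e\cdot(y-x))^+\sigma(dy)
\]
and the minimum is positive for $x\in\Omega$. So $\Lambda_x$ has a unique minimizer $h(x)$. This minimizer is Borel in $x$, since $\Lambda_x(h)$ is Borel in $x$ and continuous in $h$. The first-order condition and the choice of $f$ say that $e^{-c-g-\ell_x[g]}\nu$ is a probability with barycenter $x$.

By Tonelli's theorem, $a=e^{Sg-g}$ is the density of the second marginal of $\pi(f,g,h)$. It is positive and has integral $1$, so $(Sg)^+\le g^++a$ is integrable. By Lemma \ref{lem:slope}, $\ell_x[g]$ is bounded on compact subsets of $\Omega$, and Jensen's inequality as in \eqref{eq:jensen} gives $Sg\ge-Mw$ for some $M$. Thus $Sg\in\mathcal D$, and the result follows by induction.
\end{proof}

\end{document}
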